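\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\sym{\mathfrak{S}}
\newcommand\sh{\mathrm{sh}}
\newcommand\col{\mathrm{col}}
\newcommand\Inv{\mathrm{Inv}}
\newcommand\Des{\mathrm{Des}}
\newcommand\cH{\mathcal{H}}
\newcommand\fn{\mathfrak{n}}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\title[Short proofs for four orders on tableaux]
{Short proofs of three theorems on partial orders of standard Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ta\c{s}k{\i}n proved three theorems about the weak, Kazhdan--Lusztig,
geometric and chain orders on standard Young tableaux. We give short
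proofs of all three, starting from the definitions of the orders.
\begin{enumerate}
\item[$\bullet$] A product in the Poirier--Reutenauer algebra is the sum
over an interval. The substantial ingredient is that the orders
restrict to segments. For the Kazhdan--Lusztig order we prove this by
comparing terms of lowest degree in the Hecke algebra.
\item[$\bullet$] The homotopy types of the orders on ordinary and on skew
tableaux are both read off from one retraction, onto the product of a
chain and a Boolean algebra.
\item[$\bullet$] The skew theorem needs neither the suspension lemma nor
the extension and inner translation properties. It holds for all four
orders.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The set $SYT_n$ of standard Young tableaux with $n$ cells carries four
partial orders, studied by Melnikov \cite{Me} and Ta\c{s}k{\i}n
\cite{T1}. They compare, respectively,
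\begin{enumerate}
\item[$\bullet$] inversion sets of permutations (the \emph{weak order}),
\item[$\bullet$] right cells of $\sym_n$ (the \emph{Kazhdan--Lusztig} or
\emph{KL order}),
\item[$\bullet$] closures of orbital varieties (the \emph{geometric
order}), and
\item[$\bullet$] shapes of restrictions to segments (the \emph{chain
order}).
\end{enumerate}
Precise definitions are in Section~\ref{sec:def}. Our purpose is to
simplify the proofs of the three main theorems of \cite{T1}.

The first theorem describes the product $*$ of the Hopf algebra of
Poirier and Reutenauer \cite{PR}. Given $S\in SYT_k$ and $T\in SYT_l$,
add $k$ to the entries of $T$. Appending its rows to the rows of $S$
gives a tableau $S/T$, and appending its columns to the columns of $S$
gives a tableau $S\backslash T$.

\begin{theorem}\label{thm:product}
In each of the four orders,
$$
S*T=\sum_{\substack{R\in SYT_{k+l}\\ S/T\le R\le S\backslash T}}R .
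$$
\end{theorem}

The other two theorems concern the \emph{proper part} of a poset, which
is what remains after its least element $\hat0$ and greatest element
$\hat1$ are deleted. Topological terms refer to the order complex.

\begin{theorem}\label{thm:straight}
Let $n\ge2$. In each of the four orders, the descent map
$\Des:SYT_n\to 2^{[n-1]}$ preserves order and induces a homotopy
equivalence between the proper parts. The M\"obius function of $SYT_n$
has the value $(-1)^{n-3}$ at $(\hat0,\hat1)$.
\end{theorem}

Let $SYT_n^\mu$ be the set of standard skew tableaux with $n$ cells and
inner shape $\mu$. Each of the four orders induces an order on this set
(Definition~\ref{def:skew}).

\begin{theorem}\label{thm:skew}
Let $\mu$ be a nonempty partition and $n\ge1$. In each of the four
orders, the proper part of $SYT_n^\mu$ is homotopy equivalent to the
sphere of dimension $n-2$ if $\mu$ is a rectangle, and is contractible
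otherwise. The M\"obius function at $(\hat0,\hat1)$ is $(-1)^{n-2}$ in
the first case and $0$ in the second.
\end{theorem}

In \cite{T1} the last theorem is stated for the KL and geometric orders.
Its proof there is an induction on $n$ by Rambau's Suspension Lemma
\cite{Ra}. It uses three properties of the orders: restriction to
segments, extension from segments, and inner translation. We use only
the first. Send a skew tableau to the pair formed by the column of its
entry $1$ and its descent set. Every such pair comes from a largest
tableau, which is filled greedily, and this retracts $SYT_n^\mu$ onto
the product of a chain and a Boolean algebra. The chain has one, two,
or at least three elements according as $\mu$ is empty, a rectangle, or
neither. Theorems~\ref{thm:straight} and~\ref{thm:skew} are these three
cases.

Restriction to segments is also the substance of
Theorem~\ref{thm:product}. The few lines that deduce the theorem from it
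are Ta\c{s}k{\i}n's \cite[Theorem 4.2]{T1}, so here the saving lies in
the proof of restriction itself. In \cite{T1} it is quoted from
Melnikov \cite{Me} for the geometric order, and from Barbasch and Vogan
\cite{BV} and Geck \cite{Ge1} for the KL order. Geck's proof constructs
a relative version of the Kazhdan--Lusztig polynomials; see
\cite[\S3]{Ge2}. We keep his induced ideal and its natural basis, but
replace that construction by a comparison of terms of lowest degree.

Some other debts should be recorded. The model for
Theorem~\ref{thm:product} is the theorem of Loday and Ronco \cite{LR}
that shuffles form an interval of permutations. The case of the weak
order was asserted by Hivert, Novelli and Thibon \cite{HNT}. That a
descent class of permutations has a largest element is due to Bj\"orner
and Wachs \cite{BW}, and Aguiar and Sottile \cite{AS} treat this as a
Galois connection. Ta\c{s}k{\i}n derives Theorem~\ref{thm:straight} from
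the corresponding closure operator \cite[\S5]{T1}. Our retraction
extends that operator to skew shapes.

Beyond textbook facts about insertion, Hecke algebras and order
complexes, we quote only that right cells and orbital varieties are
indexed by tableaux. Without this the KL and geometric orders on $SYT_n$
could not be defined.

\section{Definitions}\label{sec:def}

Tableaux are drawn in the English convention, and permutations are
written as words. We put
$$
\Inv(w)=\{(i,j): i<j \text{ and } j \text{ precedes } i \text{ in } w\}.
$$
A \emph{segment} is a nonempty set of consecutive integers. For
$w\in\sym_n$ and a segment $I\subseteq[n]$, deleting the letters outside
$I$ and shifting the others down gives $w_I\in\sym_{|I|}$. Let $P(w)$ be
the Robinson--Schensted insertion tableau, and let $c_T(j)$ be the
number of the column of $T$ that contains $j$. We use four classical
facts, for which see \cite{Fu}.

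\begin{enumerate}
\item[(F1)] The tableau $P(w_I)$ depends only on $T=P(w)$, since a Knuth
move on $w$ either fixes $w_I$ or is a Knuth move on it. We denote it by
$T_I$. For $I=[j]$ it is the subtableau of entries at most $j$.

\item[(F2)] Let $P(\sigma)=S\in SYT_k$ and $P(\tau)=T$, and let
$\bar\tau$ be $\tau$ with $k$ added to each letter. Then
$P(\sigma\bar\tau)=S/T$, since large letters never bump small ones. Also
$P(\bar\tau\sigma)=S\backslash T$, since reversing a word transposes its
tableau.

\item[(F3)] The \emph{column word} $\col(T)$, which reads the columns of
$T$ upwards from the leftmost to the rightmost, has $P(\col(T))=T$. For
$i<j$,
$$
(i,j)\in\Inv(\col(T))\iff c_T(j)\le c_T(i).
$$

\item[(F4)] (Greene \cite{Gr}) The first $r$ rows of $P(w)$ have as many
cells as the largest union of $r$ increasing subwords of $w$.
\end{enumerate}

The descent set of an ordinary or skew tableau is
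$\Des(T)=\{j: c_T(j+1)\le c_T(j)\}$. Equivalently, $j$ is a descent when
$j+1$ lies in a lower row than $j$.

\subsection{Chain order}
Put $S\le_{chain}T$ if the shape $\sh(S_I)$ dominates $\sh(T_I)$ for
every segment $I$. This relation is antisymmetric, because the shapes
$\sh(T_{[j]})$ determine $T$.

\subsection{Weak order}
The relation $\le_{weak}$ is the transitive closure of the relations
$P(u)\le_{weak}P(w)$ for $\Inv(u)\subseteq\Inv(w)$. For such $u$ and
$w$, every increasing subword of $w_I$ is an increasing subword of
$u_I$, so $P(u)\le_{chain}P(w)$ by (F4). Thus the weak order is
contained in the chain order, and is antisymmetric.

\subsection{Kazhdan--Lusztig order}
Let $\cH$ be the Hecke algebra of $\sym_n$ over $\Z[v,v^{-1}]$,
normalized as in \cite{So}. Its standard basis satisfies
$H_xH_y=H_{xy}$ whenever $\ell(xy)=\ell(x)+\ell(y)$, where $\ell$
denotes length. The Kazhdan--Lusztig basis \cite{KL} satisfies
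\begin{equation}\label{eq:low}
C_w\in H_w+\sum_y v\Z[v]\,H_y .
\end{equation}
If $w$ lies in a standard parabolic subgroup, then $C_w$ is also the
Kazhdan--Lusztig element of $w$ in the Hecke algebra of that subgroup.
The elements $C_s$, for $s$ an adjacent transposition, generate $\cH$,
and
\begin{equation}\label{eq:mult}
C_wC_s=\begin{cases}
(v+v^{-1})\,C_w & \text{if }\ell(ws)<\ell(w),\\[2pt]
C_{ws}+\sum_{\ell(y)<\ell(w)} m_y\,C_y & \text{if }\ell(ws)>\ell(w),
\end{cases}
\end{equation}
with \emph{integers} $m_y$ depending on $w$ and $s$.

Let $\le_{KL}$ be the preorder on $\sym_n$ generated by the relations
$u\le_{KL}w$ for which $C_w$ occurs in some $C_uC_s$. This is the
opposite of the usual right preorder, and is written $\le^{op}_{KL}$ in
\cite{T1}. Its equivalence classes are the fibers of $P$
(\cite[\S5]{KL}, \cite[Chapter 6]{BB}). It therefore induces a partial
order on $SYT_n$.

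\subsection{Geometric order}
The group $B$ of invertible upper triangular complex $n\times n$
matrices acts by conjugation on the strictly upper triangular matrices.
Let $\fn_w$ be the span of the matrix units $e_{ij}$ with $i<j$ and
$(i,j)\notin\Inv(w)$, and let $V_w$ be the Zariski closure of
$B\cdot\fn_w$. By Steinberg's theorem \cite{St}, the $V_w$ are the
closures of the orbital varieties, and $V_u=V_w$ if and only if
$P(u)=P(w)$. Put $P(u)\le_{geom}P(w)$ if $V_w\subseteq V_u$.

\section{Two properties of the orders}\label{sec:properties}

Call a family of partial orders on the sets $SYT_n$ \emph{admissible} if
\begin{enumerate}
\item[(O1)] $\Inv(u)\subseteq\Inv(w)$ implies $P(u)\le P(w)$, and
\item[(O2)] $S\le T$ implies $S_I\le T_I$ for every segment $I$.
\end{enumerate}
These are the hypotheses of \cite[Theorem 4.2]{T1}, and (O2) is the
property of restriction to segments. We will prove all three theorems
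for every admissible family.

\begin{proposition}\label{prop:admissible}
The four orders are admissible.
\end{proposition}

\begin{proof}
\emph{Weak and chain orders.} Property (O1) was seen in
Section~\ref{sec:def}. Property (O2) holds for the weak order because
$\Inv(u)\subseteq\Inv(w)$ implies $\Inv(u_I)\subseteq\Inv(w_I)$. It
holds for the chain order because a segment of a segment is a segment.

\smallskip\noindent
\emph{Geometric order.} If $\Inv(u)\subseteq\Inv(w)$ then
$\fn_w\subseteq\fn_u$, which gives (O1). Let $p$ send a matrix to its
submatrix with rows and columns in $I$. As $I$ is a segment, $p$ is
multiplicative on upper triangular matrices. It maps $B$ onto the
corresponding group $B'$ of size $|I|$, and $\fn_w$ onto $\fn_{w_I}$.
Hence $p(B\cdot\fn_w)=B'\cdot\fn_{w_I}$ for every $w$. If
$V_w\subseteq V_u$, then by continuity
$B'\cdot\fn_{w_I}\subseteq p(V_u)\subseteq V_{u_I}$. Taking the closure
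gives (O2).

\smallskip\noindent
\emph{KL order.} If $\Inv(u)\subseteq\Inv(w)$, then $w$ is reached from
$u$ by steps $x\mapsto xs$ that increase length \cite[\S3.1]{BB}. So
(O1) follows from \eqref{eq:mult}.

For (O2), identify $\sym_{|I|}$ with the subgroup $W_I$ that permutes
$I$, and let $\cH_I\subseteq\cH$ be its Hecke algebra. Each $w$ factors
uniquely as $w=w_I\,d$, where the letters of $I$ appear in increasing
order in $d$. For all such $d$ and all $y\in W_I$ we have
$\ell(yd)=\ell(y)+\ell(d)$. Put $E_w=C_{w_I}H_d$. By \eqref{eq:low},
\begin{equation}\label{eq:lowE}
E_w\in H_w+\sum_y v\Z[v]\,H_y .
\end{equation}
Fix $u\in\sym_n$, and let
$$
X=\{w\in\sym_n: u_I\le_{KL}w_I \text{ in } W_I\},\qquad
N=\sum_{w\in X}\Z[v,v^{-1}]\,E_w .
$$
Since $u\in X$, it is enough to show that $X$ is closed upwards under
$\le_{KL}$. The $C_y$ with $u_I\le_{KL}y$ in $W_I$ span a right ideal
$K$ of $\cH_I$, by the definition of the preorder. As
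$\cH=\sum_d\cH_IH_d$, the module $N=\sum_dKH_d=K\cH$ is a right ideal of
$\cH$. The key observation is the following.
\begin{equation}\label{eq:key}
\text{If }\ \sum_y m_yC_y\in N\ \text{ with all } m_y\in\Z,\ \text{ then }
m_y=0 \text{ for } y\notin X.
\end{equation}
Indeed, expand a nonzero element $\sum_y m_yC_y=\sum_{w\in X}a_wE_w$ in
the standard basis, and keep only the lowest power of $v$ that occurs.
By \eqref{eq:low}, the left side gives $\sum_y m_yH_y$. By
\eqref{eq:lowE}, the right side gives a combination of the $H_w$ with
$w\in X$.

Next, $C_w\in N$ for every $w=w_Id\in X$, by induction on $\ell(w)$. If
$d=1$ then $C_w=E_w$. Otherwise choose $s$ with $\ell(ds)<\ell(d)$. The
letters of $I$ still increase in $ds$, so $ws=w_I(ds)$ lies in $X$ and
is shorter than $w$. Hence $N$ contains
$$
C_{ws}C_s=C_w+\sum_{\ell(y)<\ell(ws)}m_yC_y .
$$
Each $y$ with $m_y\ne0$ lies in $X$ by \eqref{eq:key}, so $C_y\in N$ by
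induction. Thus $C_w\in N$.

Finally, let $w\in X$ and let $s$ be any adjacent transposition. The
element $C_wC_s$ of $N$ is either a multiple of $C_w$ or an integer
combination of the $C_y$. By \eqref{eq:key}, every $C_y$ that occurs in
it has $y\in X$, as required.
\end{proof}

From now on, $\le$ is any admissible family of orders.

\section{Proof of Theorem~\ref{thm:product}}\label{sec:product}

In the Poirier--Reutenauer algebra a tableau stands for the sum of the
permutations that insert to it. The product of $\sigma\in\sym_k$ and
$\tau\in\sym_l$ is the sum of the shuffles of $\sigma$ and $\bar\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $I=[1,k]$ and $J=[k+1,k+l]$. A permutation $w$ is a shuffle of
$\sigma$ and $\bar\tau$ exactly when $w_I=\sigma$ and $w_J=\tau$. So, by
(F1), $S*T$ is the sum of all $R$ with $R_I=S$ and $R_J=T$, each taken
once.

If $R=P(w)$ is such a tableau, put $\sigma=w_I$ and $\tau=w_J$. Then
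$$
\Inv(\sigma\bar\tau)\subseteq\Inv(w)\subseteq\Inv(\bar\tau\sigma),
$$
so $S/T\le R\le S\backslash T$ by (O1) and (F2). Conversely, if
$S/T\le R\le S\backslash T$, then (O2) and (F2) give $S\le R_I\le S$ and
$T\le R_J\le T$.
\end{proof}

\section{The skew orders}\label{sec:skew}

\begin{lemma}\label{lem:monotone}
Let $S\le T$.
\begin{enumerate}
\item[(i)] $\Des(S)\subseteq\Des(T)$.
\item[(ii)] If $S\ne T$ and $j$ is the least entry placed differently in
$S$ and $T$, then $c_S(j)>c_T(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F3), $j\in\Des(S)$ if and only if $S_{\{j,j+1\}}$ is a column. In
$SYT_2$ the row is less than the column by (O1), so (i) follows from
(O2).

For (ii), we may assume by (O2) that $j$ is the largest entry. Its two
positions are different cells addable to the same shape, so they lie in
different columns. If $c_S(j)<c_T(j)$, then
$\Inv(\col(T))\subseteq\Inv(\col(S))$ by (F3). This gives $T\le S$, a
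contradiction.
\end{proof}

Part (i) is \cite[Lemma 3.2]{T1}; for (ii) compare \cite[\S3.1]{T2}.

Let $\mu$ be a partition of $k\ge0$. For a standard tableau $R$ of shape
$\mu$ and $U\in SYT_n^\mu$, let $R\cup U\in SYT_{k+n}$ be obtained by
adding $k$ to the entries of $U$ and filling $\mu$ with $R$.

\begin{definition}\label{def:skew}
The order on $SYT_n^\mu$ is the transitive closure of the following
relation: $U\le V$ if $R\cup U\le R\cup V$ for some $R$ of shape $\mu$.
\end{definition}

This is a partial order. Indeed, by Lemma~\ref{lem:monotone}(ii), the
sequence $(c_U(1),\dots,c_U(n))$ decreases lexicographically along every
generating relation with $U\neq V$. For $\mu=\varnothing$ we recover
$SYT_n$. For the KL and geometric orders, \cite[Definition 6.6]{T1} uses
the same relation, and invokes inner translation to see that it is
already transitive. The posets considered there are thus the ones just
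defined.

\section{Proof of Theorems~\ref{thm:straight} and \ref{thm:skew}}
\label{sec:homotopy}

Fix $n\ge1$ and a partition $\mu$ of $k\ge0$. Let $A$ be the set of
columns in which a cell can be added to $\mu$. Order $A$ from right to
left, so that column $\mu_1+1$ is least and column $1$ is greatest. Put
$$
Q=A\times2^{[n-1]},\qquad
\pi:SYT_n^\mu\to Q,\qquad \pi(U)=(c_U(1),\Des(U)).
$$
By Lemma~\ref{lem:monotone}, $\pi$ preserves order.

For $q=(a,D)\in Q$, build $M(q)\in SYT_n^\mu$ as follows. Put $1$ at the
bottom of column $a$. Having put $j$ in column $c$, put $j+1$ at the
bottom of column $1$ if $j\in D$, and at the bottom of column $c+1$
otherwise. Each step is legal: column $1$ can always be extended, and a
column that has just been extended is longer than the next one. By
construction, $\pi(M(q))=q$.

\begin{lemma}\label{lem:greedy}
If $\pi(U)\le q$, then $U\le M(q)$.
\end{lemma}

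\begin{proof}
Let $q=(a,D)$, so that $c_U(1)\ge a$ and $\Des(U)\subseteq D$. Choose
any $R$ of shape $\mu$, and put $T=R\cup U$ and $G=R\cup M(q)$. Cut
$[k+1,k+n]$ after each $k+j$ with $j\in D$. This gives segments
$I_1<\dots<I_r$, which we also regard as increasing words. Let $y$ be
the column word of the subtableau of $G$ on $[k]\cup I_1$, and put
$$
z=I_r\cdots I_2\,y .
$$
By (F2), prefixing an increasing word of larger letters puts these
letters at the bottoms of columns $1,2,\dots$ in turn. Hence $P(z)=G$,
and by (O1) it suffices to show that $\Inv(\col(T))\subseteq\Inv(z)$.

Let $i<j$ with $c_T(j)\le c_T(i)$. Since $\Des(U)\subseteq D$, the
function $c_T$ strictly increases along each $I_t$, so $i$ and $j$ do
not lie in the same $I_t$. If $j\in I_t$ with $t\ge2$, then $j$ precedes
$i$ in $z$. Otherwise $j\in[k]\cup I_1$ and $i\le k$. Now $c_G$ and
$c_T$ agree on $[k]$. Along $I_1$ the function $c_G$ takes the values
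$a,a+1,\dots$, while $c_T$ strictly increases from a value at least $a$.
Therefore
$$
c_G(j)\le c_T(j)\le c_T(i)=c_G(i),
$$
and $j$ precedes $i$ in $y$ by (F3).
\end{proof}

\begin{example}
For $\mu=(2,1)$, $n=5$, $q=(2,\{2\})$ and
$R=\begin{smallmatrix}1&2\\3&\end{smallmatrix}$ we have
$$
M(q)=\begin{array}{ccc}\cdot&\cdot&2\\ \cdot&1&5\\ 3&4&\end{array},
\qquad
G=\begin{array}{ccc}1&2&5\\3&4&8\\6&7&\end{array},
\qquad z=678\,31425 .
$$
\end{example}

We recall two standard facts (\cite[\S1.3]{Qu}, \cite[\S\S9--10]{Bj}).
Order-preserving maps $f,g$ with $f(x)\le g(x)$ for all $x$ are
homotopic. If $\hat0\ne\hat1$, the M\"obius function at $(\hat0,\hat1)$
is the reduced Euler characteristic of the proper part.

\begin{proposition}\label{prop:retract}
The poset $SYT_n^\mu$ has a least and a greatest element, and $\pi$
induces a homotopy equivalence from its proper part to that of $Q$.
\end{proposition}

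\begin{proof}
The fiber of $\pi$ over $\hat1=(1,[n-1])$ contains only the tableau with
all entries in the first column. This is the greatest element, by
Lemma~\ref{lem:greedy}. The fiber over $\hat0=(\mu_1+1,\varnothing)$
contains only the tableau $U_0$ with all entries in the first row. This
is the least element by (O1), because
$\Inv(\col(R\cup U_0))=\Inv(\col(R))\subseteq\Inv(\col(R\cup U))$ for
every $U$. So $\pi$ and $M$ restrict to maps between the proper parts.

If $q\le q'$ then $\pi(M(q))\le q'$, so $M(q)\le M(q')$ by
Lemma~\ref{lem:greedy}. The same lemma gives $U\le M(\pi(U))$ for every
$U$. Thus $M\pi$ is homotopic to the identity, while $\pi M$ is the
identity.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:straight} and \ref{thm:skew}]
The proper part of a Boolean algebra of rank $r\ge1$ is the subdivided
boundary of an $(r-1)$-simplex, hence a sphere of dimension $r-2$. The
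chain $A$ has one more element than $\mu$ has distinct parts.

If $\mu=\varnothing$, then $Q=2^{[n-1]}$ and $\pi=\Des$. So
Proposition~\ref{prop:retract} is Theorem~\ref{thm:straight}.

If $\mu$ is a nonempty rectangle, then $|A|=2$ and $Q$ is Boolean of
rank $n$. Its proper part is a sphere of dimension $n-2$.

Otherwise $A$ has an element $a$ that is neither least nor greatest. Put
$x=(a,\varnothing)$. Then $q\vee x=\hat1$ only for $q=\hat1$, so
$q\mapsto q\vee x$ maps the proper part of $Q$ to itself. Since
$q\le q\vee x\ge x$, that proper part is contractible.

The values of the M\"obius function follow by taking reduced Euler
characteristics.
\end{proof}

\section{Remarks}\label{sec:remarks}

\begin{remark}
Section~\ref{sec:homotopy} is unchanged if a single tableau $R$ is fixed
in Definition~\ref{def:skew}. It then gives the homotopy type of the
subposet $\{T\in SYT_{k+n}:T_{[k]}=R\}$, which is
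\cite[Proposition 7.1]{T1} without the hypothesis of extension from
segments. For the weak order, Ta\c{s}k{\i}n \cite{T2} conjectured that
the order on these subposets depends only on the shape of $R$. Our
arguments neither use nor decide that conjecture.
\end{remark}

\begin{remark}
The three theorems hold for any order that contains the weak order and
is contained in the chain order, even if it does not satisfy (O2). Its
interval from $S/T$ to $S\backslash T$ lies between the corresponding
weak and chain intervals, which coincide by Theorem~\ref{thm:product}.
It inherits Lemma~\ref{lem:monotone} from the chain order, and
Section~\ref{sec:homotopy} uses only that lemma and (O1). One such order
is the chain-strip order of Karaali, Senturia and Ta\c{s}k{\i}n
\cite{KST}.
\end{remark}

\end{document}
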